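\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\cm}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[A short proof for identifiable tree models]{A short proof of the classification of identifiable linear compartmental tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear compartmental model is identifiable when exact input-output data determine its rate constants. Bortner, Gross, Meshkat, Shiu, and Sullivant proved that a bidirectional tree model with one input and one output is generically locally identifiable exactly when it has at most one leak and its input and output are equal or adjacent. We give a short, self-contained proof of this theorem by linear algebra. The main step is to attach a leaf, set the rate into the leaf to zero, and evaluate the columns of the Jacobian matrix, viewed as polynomials, at a single number. No combinatorial formula for the coefficients and no earlier identifiability theorem is needed. The same argument shows that every tree model with one input and one output has expected dimension.
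\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear compartmental models describe how material moves among finitely many pools, such as the tissues of a body or the zones of a habitat~\cite{godfrey}. The pools are the vertices of a directed graph, and each edge carries an unknown rate. An experimenter injects material at an input vertex and measures it at an output vertex, and some of it may escape through leaks. The problem of structural identifiability is to decide whether such an experiment determines the rates~\cite{bellman}.

When the graph is a bidirectional tree, Bortner, Gross, Meshkat, Shiu, and Sullivant solved this problem~\cite[Theorem~5.2]{BGMSS}. The purpose of this paper is to give a simpler proof of their theorem (Theorem~\ref{thm:main} below): \emph{a tree model with one input and one output is generically locally identifiable if and only if it has at most one leak and its input and output are equal or adjacent.}

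Special cases were known earlier. Cobelli {\em et al.}\ treated certain catenary (path) and mammillary (star) models with input and output in one compartment~\cite{cobelli}. For any tree, the case of equal input and output follows from results on inductively strongly connected graphs~\cite{GHMS,MS,MSE}. More recently, Ahmed {\em et al.}\ studied directed-cycle and catenary models~\cite{ahmed}, and Clemens {\em et al.}\ studied individual parameters of mammillary models~\cite{clemens}. See~\cite{survey} for a survey.

The only previous proof of the full theorem that we know is the one in~\cite{BGMSS}, and we keep its overall plan: count coefficients for necessity, and for sufficiency grow the tree leaf by leaf and add the leak last. In~\cite{BGMSS}, this plan is carried out using a spanning-forest formula for the coefficients, a degeneration to initial forms, a separate Jacobian computation that moves the output away from the input, and the results on inductively strongly connected graphs. The proof here uses none of these four ingredients (see Table~\ref{tab:summary}).

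What replaces them is the following observation. Regard the input-output equation as a pair $F$ of polynomials in a variable $\lambda$. Attaching a leaf at compartment $k$, with rate $\alpha$ into the leaf and rate $\beta$ out of it, changes $F$ to
\[
(\lambda+\beta)\,F+\alpha\lambda\,F_k
\]
for a certain pair $F_k$. At $\alpha=0$, the derivatives with respect to the old parameters vanish at $\lambda=-\beta$, while the two new derivatives take linearly independent values there. So the rank of the Jacobian matrix goes up by two. This holds wherever the input and output are, so the induction can start from a single compartment or a single bidirected edge.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
{\bf Step} & {\bf Method in \cite{BGMSS}} & {\bf Method here}\\
\hline
Count coefficients & Spanning-forest formula & Degree bound (Prop.~\ref{prop:count})\\
Input equals output & Results of \cite{GHMS,MS,MSE} & Start from one compartment\\
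Input next to output & Moving the output & Start from two compartments\\
Add a leaf & Forests and initial forms & Set $\lambda=-\beta$ (Thm.~\ref{thm:leaf})\\
Add a leak & Result of \cite{GHMS} & Set $\lambda=0$ (Prop.~\ref{prop:leak})\\
\hline
\end{tabular}
\medskip
\caption{The steps in the two proofs of Theorem~\ref{thm:main}.}
\label{tab:summary}
\end{table}

The paper is organized as follows. Section~\ref{sec:bkrd} gives the definitions, and Section~\ref{sec:coeffs} proves two facts about input-output equations. Leaves and leaks are added in Section~\ref{sec:add}. In Section~\ref{sec:tree}, we deduce the classification and then show that all tree models have expected dimension. Section~\ref{sec:discussion} is a brief discussion.

\section{Background}\label{sec:bkrd}

This section recalls the setting of~\cite{BGMSS}, restricted to one input and one output.

\subsection{Linear compartmental models}

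Let $G=(V,E)$ be a directed graph on the set of \emph{compartments} $V=\{1,\dots,n\}$, without loops or multi-edges. We always assume that $G$ is strongly connected, and we write $\dist(k,\ell)$ for the length of a shortest directed path from $k$ to $\ell$. A \emph{model} $\cm=(G,\{j\},\{i\},Leak)$ consists of $G$, an \emph{input} $j\in V$, an \emph{output} $i\in V$, and a set $Leak\subseteq V$. We put $L:=\dist(j,i)$.

The model has $N:=|E|+|Leak|$ \emph{parameters}: a rate $a_{\ell k}$ for each edge $k\to\ell$, and a rate $a_{0k}$ for each $k\in Leak$. Its \emph{compartmental matrix} $A$ has off-diagonal entries $A_{\ell k}=a_{\ell k}$ if $k\to\ell$ is an edge, and $A_{\ell k}=0$ if not. The diagonal entries are chosen so that column $k$ sums to $-a_{0k}$ if $k\in Leak$, and to $0$ otherwise. With $e_1,\dots,e_n$ the standard basis vectors, the dynamics are
\[
x'(t)=Ax(t)+u(t)\,e_j~,\qquad y(t)=x_i(t)~.
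\]

\subsection{Input-output equations}

For a square matrix $B$, let $B^{j,i}$ be the submatrix without row $j$ and column $i$, and define the pair
\[
\Phi(B)~:=~\bigl(\det B,~(-1)^{i+j}\det B^{j,i}\bigr)~,
\]
where an empty determinant is $1$. If $B$ is invertible, then by Cramer's rule
\begin{equation}\label{eq:cramer}
\Phi(B)~=~\det B\cdot\bigl(1,~(B^{-1})_{ij}\bigr)~.
\end{equation}
Given a model, we set
\[
M:=\lambda I-A\qquad\text{and}\qquad F=(P,Q):=\Phi(M)~.
\]
Both $P$ and $Q$ are polynomials in $\lambda$ whose coefficients are polynomials in the parameters. The \emph{input-output equation} of $\cm$ is $P(d/dt)\,y=Q(d/dt)\,u$; see~\cite[Theorem~2]{MSE} and~\cite[Proposition~2.3]{GHMS}. Let $m$ be the number of non-constant coefficients of $P$ and $Q$. Together these form the \emph{coefficient map} $c:\R^N\to\R^m$.

\subsection{Identifiability}

We use the same definition as~\cite{BGMSS}. For its relation to recovering parameters from data, see~\cite{OPT}.

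\begin{defn}
A model is \emph{generically locally identifiable} (for short, \emph{identifiable}) if almost every point of $\R^N$ has a neighborhood on which $c$ is injective. This includes models with $N=0$.
\end{defn}

Let $\rank(\cm)$ denote the largest rank of the Jacobian matrix of $c$ at a point of $\R^N$. The minors of this matrix are polynomials, so the largest rank is attained on an open set whose complement has measure zero. In particular, it is attained at a point with positive coordinates. The column for a parameter $a$ lists the coefficients of $\partial F/\partial a$, apart from some that vanish for every $a$. Hence, at each point of $\R^N$, the rank of the Jacobian matrix is the dimension of
\begin{equation}\label{eq:span}
\operatorname{span}_{\R}\{\partial F/\partial a \mid a\text{ is a parameter}\}~\subseteq~\R[\lambda]^2~.
\end{equation}
The following criterion is standard (see~\cite[Proposition~2]{MSE}).

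\begin{prop}[Jacobian criterion]\label{prop:jac}
A model $\cm$ is identifiable if and only if $\rank(\cm)=N$. Otherwise, $c$ is generically infinite-to-one.
\end{prop}

\begin{proof}
By the constant rank theorem, near any point where the largest rank is attained, the fibers of $c$ are, in suitable coordinates, open balls of dimension $N-\rank(\cm)$.
\end{proof}

\begin{ex}[The two smallest models]\label{ex:base}
The model with one compartment and no leak has no parameters, so it is identifiable. Next, take the graph $1\leftrightarrows2$ with input $1$, output $2$, and no leaks. Then
\[
M=\begin{pmatrix}\lambda+a_{21}&-a_{12}\\-a_{21}&\lambda+a_{12}\end{pmatrix}
\qquad\text{and}\qquad
F=\bigl(\lambda^2+(a_{12}+a_{21})\lambda,~a_{21}\bigr)~.
\]
The derivatives $\partial F/\partial a_{12}=(\lambda,0)$ and $\partial F/\partial a_{21}=(\lambda,1)$ are linearly independent, so this model is also identifiable.
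\end{ex}

\section{Results on input-output equations}\label{sec:coeffs}

\subsection{Main results}

We need two facts about $F$, one for each direction of the classification. The first is the upper bound contained in~\cite[Corollary~3.4]{BGMSS}, which we prove directly.

\begin{prop}[Number of coefficients]\label{prop:count}
Every model satisfies
\[
m~\le~2n-1-\max\{L,1\}+\min\{|Leak|,1\}~.
\]
\end{prop}

To state the second, fix a compartment $k$ and let $E_k:=e_ke_k^T$. A minor of a matrix is an affine function of any one entry. So there is a pair of polynomials $F_k=(P_k,Q_k)$, not involving $t$, such that
\begin{equation}\label{eq:affine}
\Phi(M+tE_k)~=~F+tF_k~.
\end{equation}
Its first component is $P_k=\det M^{k,k}$.

\begin{prop}[$F$ and $F_k$ are not proportional]\label{prop:indep}
For all positive values of the parameters, $PQ_k-QP_k$ is a nonzero polynomial in $\lambda$.
\end{prop}

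\subsection{Proofs of Propositions~\ref{prop:count} and~\ref{prop:indep}}

Both results come from the familiar expansion of $M^{-1}$ in powers of $1/\lambda$.

\begin{lemma}\label{lem:series}
Let $k$ and $\ell$ be compartments, and let $d=\dist(k,\ell)$. Then
\[
(M^{-1})_{\ell k}~=~w_{\ell k}\,\lambda^{-d-1}+(\text{lower powers of }\lambda)~,
\]
where $w_{\ell k}$ is the sum, over the shortest paths from $k$ to $\ell$, of the product of the rates along the path (so $w_{kk}=1$).
\end{lemma}

\begin{proof}
We have $M^{-1}=\sum_{r\ge0}A^r\lambda^{-r-1}$. Each nonzero term of the matrix product $(A^r)_{\ell k}$ comes from a sequence of $r$ steps from $k$ to $\ell$, each of which follows an edge or stays in place. There is no such sequence if $r<d$, and for $r=d$ these sequences are the shortest paths.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The polynomial $P$ is monic of degree $n$. If there are no leaks, each column of $A$ sums to zero, and so $P(0)=0$. Thus $P$ has at most $n-1+\min\{|Leak|,1\}$ non-constant coefficients. By~\eqref{eq:cramer} and Lemma~\ref{lem:series},
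\begin{equation}\label{eq:Q}
Q~=~P\cdot(M^{-1})_{ij}~=~w_{ij}\,\lambda^{n-1-L}+(\text{lower powers of }\lambda)~,
\end{equation}
and $w_{ij}=1$ if $L=0$. Thus $Q$ has at most $n-\max\{L,1\}$ non-constant coefficients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
By~\eqref{eq:cramer} and~\eqref{eq:affine},
\[
\frac{Q+tQ_k}{P+tP_k}~=~\bigl((M+tE_k)^{-1}\bigr)_{ij}~.
\]
Differentiating with respect to $t$ at $t=0$ gives
\begin{equation}\label{eq:jacobi}
\frac{PQ_k-QP_k}{P^2}~=~-(M^{-1}E_kM^{-1})_{ij}~=~-(M^{-1})_{ik}\,(M^{-1})_{kj}~,
\end{equation}
which is a form of the classical Desnanot--Jacobi identity. For positive parameters we have $w_{ik}>0$ and $w_{kj}>0$, so both factors on the right are nonzero by Lemma~\ref{lem:series}.
\end{proof}

\section{Results on adding a leaf or a leak}\label{sec:add}

To \emph{add a leaf at $k$} to a model is to add a new compartment $n+1$ and the two edges $k\leftrightarrows n+1$, keeping the same input, output, and leaks.

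\begin{theorem}[Add a leaf]\label{thm:leaf}
If $\cm'$ is obtained by adding a leaf to a model $\cm$, then $\rank(\cm')\ge\rank(\cm)+2$.
\end{theorem}

\begin{prop}[Add a first leak]\label{prop:leak}
If $\cm'$ is obtained by adding one leak to a model $\cm$ that has no leaks, then $\rank(\cm')\ge\rank(\cm)+1$.
\end{prop}

A leaf brings two new parameters and a leak brings one. So, by Proposition~\ref{prop:jac}, \emph{both operations preserve identifiability}.

\begin{rmk}[Prior results]
For models without leaks, Theorem~\ref{thm:leaf} was obtained by a different method in the proof of~\cite[Theorem~4.3]{BGMSS}. The first component of the recurrence~\eqref{eq:rec} below appears, for $k=i=j$, in~\cite[\S4.2]{BGMSS}. The fact that a first leak preserves identifiability, and the idea of using the constant term of $P$ to prove it, are due to Gross, Harrington, Meshkat, and Shiu~\cite[Theorem~4.3]{GHMS}.
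\end{rmk}

In both proofs, $M'$ and $F'$ denote the matrix and the pair that belong to $\cm'$.

\subsection{Proof of Theorem~\ref{thm:leaf}}

\begin{proof}
Let $\alpha$ be the rate of the new edge $k\to n+1$, and $\beta$ the rate of $n+1\to k$. The matrix $M'$ and the Schur complement $S$ of its last diagonal entry are
\[
M'=\begin{pmatrix}M+\alpha E_k&-\beta e_k\\-\alpha e_k^T&\lambda+\beta\end{pmatrix},
\qquad
S=M+\alpha E_k-\frac{\alpha\beta}{\lambda+\beta}E_k=M+\frac{\alpha\lambda}{\lambda+\beta}E_k~.
\]
By block elimination, $\det M'=(\lambda+\beta)\det S$, and the upper-left $n\times n$ block of $(M')^{-1}$ is $S^{-1}$. Since $i,j\le n$, equations~\eqref{eq:cramer} and~\eqref{eq:affine} give
\begin{equation}\label{eq:rec}
F'~=~(\lambda+\beta)\,\Phi(S)~=~(\lambda+\beta)\,F+\alpha\lambda\,F_k~.
\end{equation}

Fix positive values of the parameters of $\cm$ at which the span~\eqref{eq:span} has dimension $\rank(\cm)$. By Proposition~\ref{prop:indep}, we can choose $\beta>0$ such that $-\beta$ is not a root of $PQ_k-QP_k$. This means that $F(-\beta)$ and $F_k(-\beta)$ form a basis of $\R^2$. Finally, take $\alpha=0$. At this point, the derivatives of~\eqref{eq:rec} are
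\[
\frac{\partial F'}{\partial a}=(\lambda+\beta)\frac{\partial F}{\partial a}
\quad(a\text{ a parameter of }\cm),\qquad
\frac{\partial F'}{\partial\beta}=F,\qquad
\frac{\partial F'}{\partial\alpha}=\lambda F_k~.
\]
The pairs $\partial F'/\partial a$ span a space of dimension $\rank(\cm)$. Evaluation at $\lambda=-\beta$ is a linear map $\R[\lambda]^2\to\R^2$ that sends this space to zero and sends $F$ and $\lambda F_k$ to a basis. So the derivatives together span a space of dimension $\rank(\cm)+2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:leak}}

\begin{proof}
Let the leak be at $k$. Then $M'=M+a_{0k}E_k$, so $F'=F+a_{0k}F_k$ by~\eqref{eq:affine}. At $a_{0k}=0$, the derivatives of $F'$ are therefore the pairs $\partial F/\partial a$ together with $F_k$. As $\cm$ has no leaks, $P(0)$ is identically zero, so the linear functional $(f,g)\mapsto f(0)$ vanishes on every $\partial F/\partial a$. Its value on $F_k$ is $P_k(0)=\det(-A^{k,k})$.

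This determinant is a nonzero polynomial in the parameters. Indeed, for each $\ell\ne k$, give rate $1$ to the first edge of one shortest path from $\ell$ to $k$, and give rate $0$ to all other edges. With the compartments ordered by their distance to $k$, the matrix $-A^{k,k}$ is then triangular with ones on the diagonal.

So, for almost all values of the parameters of $\cm$, the span~\eqref{eq:span} has dimension $\rank(\cm)$ and does not contain $F_k$.
\end{proof}

\section{Tree models}\label{sec:tree}

A \emph{tree model} is a model whose graph arises from an undirected tree by replacing each edge with two opposite directed edges.

\begin{theorem}[Classification of identifiable tree models, \cite{BGMSS}]\label{thm:main}
A tree model $\cm=(G,\{j\},\{i\},Leak)$ is generically locally identifiable if and only if $\dist(j,i)\le1$ and $|Leak|\le1$.
\end{theorem}

Taking $G$ to be a path or a star gives the classifications of catenary and mammillary models in~\cite[Corollaries~5.3 and~5.4]{BGMSS}.

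\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
$(\Rightarrow)$ A tree model has $N=2n-2+|Leak|$ parameters. By Proposition~\ref{prop:count},
\[
N-m~\ge~\bigl(\max\{L,1\}-1\bigr)+\bigl(|Leak|-\min\{|Leak|,1\}\bigr)~.
\]
If $L\ge2$ or $|Leak|\ge2$, then $\rank(\cm)\le m<N$, and so $\cm$ is not identifiable by Proposition~\ref{prop:jac}.

$(\Leftarrow)$ Suppose that $L\le1$ and $|Leak|\le1$. The model without leaks on the subtree induced by $\{i,j\}$ is one of the two identifiable models of Example~\ref{ex:base}. Add the other compartments of $G$ in order of their distance from this subtree. Each one is a leaf when it is added, so $(G,\{j\},\{i\},\emptyset)$ is identifiable by Theorem~\ref{thm:leaf}. If $\cm$ has a leak, now apply Proposition~\ref{prop:leak}.
\end{proof}

\subsection{Expected dimension of tree models}

The image of the coefficient map has dimension $\rank(\cm)$, and $\cm$ has \emph{expected dimension} if this number equals $\min\{N,m\}$. Tree models with $L\le1$ have expected dimension by~\cite[\S5.2]{BGMSS}. Starting the induction from a longer path removes the restriction on $L$. This result is not needed for Theorem~\ref{thm:main}.

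\begin{prop}\label{prop:dim}
Every tree model with one input and one output has expected dimension. More precisely,
\[
\rank(\cm)~=~m~=~2n-1-\max\{L,1\}+\min\{|Leak|,1\}~.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:count}, it suffices to show that $\rank(\cm)$ is at least the right-hand side. Let $\cm_0$ be the model without leaks on the bidirected path from the input to the output, and number its compartments $1,\dots,L+1$ in that order.

We claim that $\rank(\cm_0)\ge L+1$ if $L\ge1$. By the chain rule, substituting linear forms for the parameters cannot increase the rank. Substitute
\[
a_{r+1,r}=b_r\quad(1\le r<L),\qquad a_{L+1,L}=z,\qquad a_{L,L+1}=b_L-z,
\]
and set the remaining rates to zero. The matrix $M$ of $\cm_0$ becomes block lower triangular, with diagonal entries $\lambda+b_1,\dots,\lambda+b_{L-1}$ followed by a $2\times2$ block of determinant $\lambda(\lambda+b_L)$. Together with~\eqref{eq:Q}, this gives
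\[
(P,Q)~=~\bigl(\lambda(\lambda+b_1)\cdots(\lambda+b_L),~~b_1\cdots b_{L-1}\,z\bigr)~.
\]
Take $b_1,\dots,b_L$ distinct and positive. The polynomials $\partial P/\partial b_r=P/(\lambda+b_r)$ are linearly independent, because only the $r$-th is nonzero at $-b_r$. Also, $\partial P/\partial z=0$ and $\partial Q/\partial z\neq0$. This proves the claim.

Now add the other $n-L-1$ compartments as leaves. By Theorem~\ref{thm:leaf}, the resulting model has rank at least $2n-1-L$ if $L\ge1$, and at least $2n-2$ if $L=0$. A first leak adds at least $1$, by Proposition~\ref{prop:leak}. Further leaks cannot lower the rank, since their rates can be set to zero.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof above works with the input-output equation as a pair of polynomials, and so it needs no formula for the individual coefficients. The spanning-forest formula~\cite[Theorem~3.1]{BGMSS} is a separate result, which we have not reproved, and it remains useful for finer questions such as those in~\cite{clemens}.

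Trees play no role before Section~\ref{sec:tree}, and the method applies to other operations. For instance, the discussion in~\cite[\S6]{BGMSS} proposes adding a new compartment along a path $k\to n+1\to\ell$ with $\ell\ne k$. (For models with equal input and output and a leak in every compartment, see~\cite[Theorem~5.7]{MS} and~\cite[Proposition~4.14]{BD}.) Theorem~\ref{thm:leaf} holds for this operation too. Call the two new rates $\alpha$ and $\beta$, and define $F_{\ell k}=(P_{\ell k},Q_{\ell k})$ by $\Phi(M+te_\ell e_k^T)=F+tF_{\ell k}$. The Schur complement is now $M+\alpha E_k-\frac{\alpha\beta}{\lambda+\beta}e_\ell e_k^T$. Since $\Phi$ is affine in column $k$, equations~\eqref{eq:rec} and~\eqref{eq:jacobi} become
\begin{align*}
F'&=(\lambda+\beta)(F+\alpha F_k)-\alpha\beta F_{\ell k}~,\\
PQ_{\ell k}-QP_{\ell k}&=-P^2\,(M^{-1})_{i\ell}\,(M^{-1})_{kj}~.
\end{align*}
The last expression is nonzero for positive parameters, by Lemma~\ref{lem:series}. At $\alpha=0$ and $\lambda=-\beta$, the two new derivatives take the values $F(-\beta)$ and $-\beta F_{\ell k}(-\beta)$, and the proof ends as before.

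A natural next problem is to classify identifiable tree models with several inputs or outputs, as asked in~\cite{survey}. The recurrence~\eqref{eq:rec} holds for each input-output pair separately, which suggests looking first at trees in which every leaf is an input, an output, or a leak.

\end{document}
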